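\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,enumerate}
\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\ZZ{\Z/2}
\def\KO{\widetilde{KO}}
\def\RZ{\R\mathcal Z}
\def\Top{\mathrm{Top}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Non-unique decomposition of real toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the decomposition of a real toric manifold into indecomposable factors is not unique, answering a question of Choi, Masuda and Oum in the negative. There are arbitrarily many pairwise non-homeomorphic indecomposable real toric manifolds of dimension $14$ whose products with $\R P^{11}$ are all diffeomorphic. Even the number of indecomposable factors is not an invariant.

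We also prove two cancellation theorems. A circle can be cancelled from its product with any real toric manifold up to $h$-cobordism, and any factor can be cancelled from a product of complex toric manifolds up to tangential homotopy equivalence.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

A \emph{toric manifold} is a smooth complete toric variety over $\C$, and a \emph{real toric manifold} is the set of real points of a toric manifold. We call it \emph{projective} if the toric manifold is projective. Real projective spaces and real Bott manifolds are examples. A real toric manifold is \emph{indecomposable} if it is not diffeomorphic to a product of two real toric manifolds of positive dimension.

Does a real toric manifold determine its indecomposable factors? Choi, Masuda and Oum proved that the decomposition of a real Bott manifold is unique, and deduced that a factor $S^1$ can be cancelled \cite[Theorem~1.3 and Corollary~1.4]{CMO}. They asked whether these two statements extend to all (real) toric manifolds; see also \cite{Ma12}. For complex toric manifolds, Hatanaka \cite{Ha} proved uniqueness as varieties, and as smooth manifolds when every factor has complex dimension at most two. We know of no earlier counterexample, real or complex. Our main theorem shows that uniqueness fails for real toric manifolds, even up to homeomorphism of the factors.

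\begin{theo}\label{main}
For every $r\ge1$ there are projective real toric manifolds $C$ of dimension $7$ and $X_1,\dots,X_r$ of dimension $14$ with the following properties.
\begin{enumerate}[(1)]
\item $X_s\times\R P^{11}$ is diffeomorphic to $C\times\R P^7\times\R P^{11}$ for every $s$.
\item No two of $X_1,\dots,X_r$ and $C\times \R P^7$ are homeomorphic.
\item None of $C,X_1,\dots,X_r$ is homeomorphic to a product of two real toric manifolds of positive dimension.
\end{enumerate}
\end{theo}

Real projective spaces are indecomposable, and (1) shows that the manifolds $X_1^j\times(C\times\R P^7)^{k-j}\times\R P^{11}$ for $0\le j\le k$ are all diffeomorphic. This gives the following.

\begin{coro}
For every $k\ge1$ there is a projective real toric manifold which is diffeomorphic to a product of exactly $\ell$ indecomposable real toric manifolds for each $\ell=k+1,\dots,2k+1$.
\end{coro}

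The manifold $X_s$ is the projective bundle $P(4\gamma\oplus\R^4)$ for a real line bundle $\gamma$ over $C$. The trivial $\R P^{11}$-bundle over $C$ can also be written as $P(12\gamma)$. We construct $C$ so that $4\gamma$ and $12\gamma$ have the same stable class, which has order two and is pulled back from a highly divisible class on $S^4$. Surgery theory then shows that the two twists cancel in the fibre product, while the spin Pontryagin class detects the twist in $X_s$.

Trivializing a fibre product in two ways is the classical source of non-cancellation, as in Charlap \cite{Ch} and Hilton and Roitberg \cite{HR}. Masuda \cite{Ma10} used $\KO(\R P^n)$ to distinguish real toric manifolds, and Cai and Choi \cite{CC} described the higher $2$-torsion in their cohomology. What we need is a sum of line bundles which is itself highly divisible. We obtain it by blowing up a product of three surfaces and a circle.

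Cancellation of a circle behaves better. The following theorem fails for general flat manifolds by \cite{Ch}.

\begin{theo}\label{circle}
Let $M$ be a real toric manifold and $M'$ a closed manifold. If $S^1\times M$ and $S^1\times M'$ are homeomorphic, then so are $\R\times M$ and $\R\times M'$. If $M$ is projective, the same holds for diffeomorphisms.
\end{theo}

In particular $M$ and $M'$ are $h$-cobordant. By the $s$-cobordism theorem they are homeomorphic (respectively diffeomorphic) if $\dim M\ge5$ and the Whitehead group of $\pi_1(M)$ vanishes. It vanishes if $\pi_1(M)$ is finite, because it is then an elementary abelian $2$-group. It also vanishes if $M$ is aspherical, by \cite{BL}.

The manifolds in Theorem~\ref{main} are distinguished by their tangent bundles. This cannot happen in the complex case.

\begin{theo}\label{complex}
Let $X$, $X'$ and $Y$ be toric manifolds. If $X\times Y$ and $X'\times Y$ are homotopy equivalent, then so are $X$ and $X'$. If the products are diffeomorphic, then some homotopy equivalence $X\to X'$ preserves the stable tangent bundle, and $X$ is diffeomorphic to $X'$ when $\dim_\C X\le3$.
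\end{theo}

Two parts of the question in \cite{CMO} remain open. We do not know whether $M$ and $M'$ in Theorem~\ref{circle} are always diffeomorphic when both are real toric, or whether smooth uniqueness holds for all complex toric manifolds.

In Section~\ref{sect:weight} we define the weight of a homology class. We construct $C$ in Section~\ref{sect:base} and the diffeomorphisms in Section~\ref{sect:diffeo}. Section~\ref{sect:inv} shows that certain weights are topological invariants modulo $8$, and Section~\ref{sect:decom} completes the proof of Theorem~\ref{main}. Theorems~\ref{circle} and~\ref{complex} are proved in Sections~\ref{sect:circle} and~\ref{sect:complex}.

\section{Real toric manifolds and their weights}\label{sect:weight}

Through Section~\ref{sect:decom}, homology and cohomology have $\ZZ$ coefficients unless stated otherwise. For a class $x$ of degree one, $\gamma(x)$ is the real line bundle with first Stiefel--Whitney class $x$, and $t(x)=[\gamma(x)]-1\in\KO$.

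Let $M$ be a real toric manifold of dimension $n\ge1$. Let $v_1,\dots,v_m\in\Z^n$ be the primitive generators of the rays of its fan, and $K$ the underlying simplicial complex. Let $x_j\in H^1(M)$ be dual to the real locus of the $j$-th invariant divisor. By \cite{Jur,DJ},
\begin{equation}\label{ring}
H^*(M)=\ZZ[x_1,\dots,x_m]\Big/\Big(\prod_{j\in J}x_j,\ \sum_{j}\theta(v_j)x_j\Big),
\end{equation}
where $J$ runs over the non-faces of $K$ and $\theta$ over the homomorphisms $\Z^n\to\ZZ$. The Euler sequence \cite[Theorem~8.1.6]{CLS} is defined over $\R$, so the stable tangent bundle is
\begin{equation}\label{tangent}
\tau(M)=t(x_1)+\dots+t(x_m)\in\KO(M).
\end{equation}
By \eqref{ring}, evaluation on $x_1,\dots,x_m$ identifies $H_1(M)$ with the space of mod $2$ linear relations among $v_1,\dots,v_m$. This space is non-zero.

\begin{defi}
For $g\in H_1(M)$, put $\supp g=\{j\mid \langle x_j,g\rangle=1\}$. The \emph{weight} of $g$ is $\wt(g)=|\supp g|$. A non-zero class $g$ is \emph{special} if there is a graded ring homomorphism $H^*(M)\to\ZZ[x]/(x^4)$ sending each $y\in H^1(M)$ to $\langle y,g\rangle x$.
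\end{defi}

Being special depends only on the cohomology ring. The image of a projective line under a map $\R P^3\to M$ is zero or special.

\begin{lemm}\label{bound}
If the special classes of $M$ are linearly independent, then each of them has weight between $2$ and $n+1$.
\end{lemm}

\begin{proof}
No class has weight $1$, because each $v_j$ is non-zero modulo $2$. By \eqref{ring}, a non-zero class $g$ is special if and only if every subset of $\supp g$ with at most three elements is a face of $K$. So if $g$ is special, every non-zero class supported in $\supp g$ is special. If $\wt(g)\ge n+2$, the classes supported in $\supp g$ form a space of dimension at least two. This space contains three special classes with sum zero.
\end{proof}

\begin{lemm}\label{zero}
Let $B_1,B_2$ be connected manifolds, and let $x,y\in H^1(B_1\times B_2)$ be distinct non-zero classes with $xy=0$. Then both lie in $H^1(B_1)$ or both lie in $H^1(B_2)$.
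\end{lemm}

\begin{proof}
Write $x=x'+x''$ and $y=y'+y''$ according to the two factors. The K\"unneth formula gives $x'\otimes y''=y'\otimes x''$. If this tensor is non-zero, then $x=y$. So both sides vanish, which gives the conclusion.
\end{proof}

\section{The base manifold}\label{sect:base}

In this section we construct $C$. It depends on $r$ and on a positive even integer $N$, which will be chosen in Section~\ref{sect:diffeo}.

\subsection*{A product of surfaces.}
Call a primitive vector of $\Z^2$ odd or even according to its first coordinate. In the fan of $\C P^1\times\C P^1$, odd and even rays alternate. If $v$ is odd and $w$ is an adjacent even ray, two blow-ups replace $v,w$ by $v,\,2v+w,\,v+w,\,w$, and the rays still alternate. So for every $q\ge3$ there is a projective real toric surface $S$ with $q$ odd and $q$ even rays in alternating order.

Let $\Gamma_1,\dots,\Gamma_q\subset S$ be the circles corresponding to the odd rays. They are disjoint. The sign of the first coordinate of $(\R^*)^2$ extends continuously to their complement and changes across each $\Gamma_a$. The two quadrants with a given sign are joined along the even curves. Hence each $\Gamma_a$ is two-sided, and the complement has two components, one on each side of every $\Gamma_a$.

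Let $\Theta$ be the graph with two vertices and $q$ edges, all oriented from the first vertex to the second. Projecting disjoint collars of the $\Gamma_a$ onto the edges defines a map $S\to\Theta$. There is also a map $\Theta\to S$ which crosses $\Gamma_a$ transversally at the midpoint of the $a$-th edge and otherwise avoids these circles. Give $\R P^1$ the cell structure with vertex $\infty$ and one edge with midpoint $0$. Taking products, we obtain maps
\[
\rho\colon C_0\to Q,\quad \sigma\colon Q\to C_0,\qquad\text{where } C_0=S\times S\times S\times\R P^1,\quad Q=\Theta^3\times\R P^1 .
\]
The $4$-cells of $Q$ are indexed by triples $i=(a,b,c)\in\{1,\dots,q\}^3$. The preimage under $\rho$ of the centre of the cell $i$ is
\[
Z_i=\Gamma_a\times\Gamma_b\times\Gamma_c\times\{0\},
\]
and near $Z_i$ the map $\rho$ is a projection $Z_i\times D^4\to D^4$. The $Z_i$ are the real loci of disjoint invariant subvarieties of codimension $4$. The map $\sigma$ meets $Z_i$ only at the centre of the cell $i$, and near that point it is a normal slice.

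Let $b_i\in H^4(Q;\Z)$ be dual to the cell $i$. These classes generate $H^4(Q;\Z)$, and the defining relations say that the sum of all $b_i$ with two prescribed coordinates is zero.

\begin{lemm}\label{lattice}
There are $q\ge3$ and non-empty sets $I_1\subsetneq\dots\subsetneq I_r\subset I\subset\{1,\dots,q\}^3$ such that
\begin{enumerate}[(i)]
\item the classes $b_i$ for $i\in I$ are linearly independent, and
\item $\sum_{i\in I_s}b_i\in N\cdot H^4(Q;\Z)+2\sum_{i\in I}\Z b_i$ for every $s$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $T$ be the join of three sets of $q$ points, which we regard as three colours. The presentation above identifies $H^4(Q;\Z)$ with $H^2(T;\Z)$, and $b_i$ with the class dual to the triangle $i$.

Let $L=L_1\sqcup\dots\sqcup L_r$, where each $L_s$ is a barycentrically subdivided triangulation of the Moore space $S^1\cup_N D^2$. Then $H^1(L;\Z)=0$, and the vertices of $L$ are properly $3$-coloured. For large $q$ we embed $L$ in $T$ so that it misses vertices $o_1,o_2,o_3$ of the three colours. Choose a spanning tree in each $L_s$, and let $\mathcal E$ be the set of remaining edges of $L$. Let $I$ be the set of triangles of $T$ which are not in $L$ and contain an edge of $\mathcal E$.

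(i) Let $T'$ be obtained from $T$ by deleting the edges of $\mathcal E$ and the triangles containing them. The triangles with at least two vertices among $o_1,o_2,o_3$ form a contractible subcomplex of $T'$ containing every vertex. Each edge of $T'$ outside this subcomplex spans a triangle of $T'$ with one of the $o_j$. So $T'$ is simply connected.

A linear relation among the $b_i$ with $i\in I$ is a coboundary $\delta c$ supported on $I$. The cochain $c$ is a cocycle on $T'$, so after changing it by a coboundary we may assume that it is supported on $\mathcal E$. Its restriction to $L$ is then a cocycle which vanishes on the spanning trees. Since $H^1(L;\Z)=0$, we get $c=0$.

(ii) Represent a generator of $H^1(L_s;\Z/N)\cong\Z/N$ by an integral cochain $c_s$ supported on $\mathcal E\cap L_s$, and extend it by zero to $T$. Since $N$ is even, $c_s$ is odd on some edge. The coboundary $\delta c_s$ is divisible by $N$ on the triangles of $L$, and it vanishes on the other triangles outside $I$. Hence
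\[
\sum_{i\in I}\delta c_s(i)\,b_i\in N\cdot H^2(T;\Z).
\]
Let $J_s$ be the set of $i\in I$ for which $\delta c_s(i)$ is odd. It is non-empty, because it contains the triangle spanned by an edge where $c_s$ is odd and one of the $o_j$. The sets $J_s$ are disjoint, because a triangle cannot contain edges of two components of $L$. Take $I_s=J_1\cup\dots\cup J_s$.
\end{proof}

\subsection*{The blow-up.}
Fix the data of Lemma~\ref{lattice}, and let $\pi\colon C\to C_0$ be the blow-up along all $Z_i$ with $i\in I$. It is a projective real toric manifold of dimension $7$. Let $e_i\in H^1(C)$ be dual to the exceptional divisor $Z_i\times\R P^3$, and let $g_i\in H_1(C)$ be the class of a line in $\R P^3$. Then
\[
H^1(C)=H^1(C_0)\oplus\bigoplus_{i\in I}\ZZ\, e_i .
\]
The class $g_i$ vanishes on $H^1(C_0)$, and $\langle e_j,g_i\rangle=\delta_{ij}$.

\begin{lemm}\label{base}
\begin{enumerate}[(i)]
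\item The special classes of $C$ are the $g_i$, and $\wt(g_i)=5$.
\item If $H^*(C)$ is a graded subring of $H^*(B_1\times B_2)$, where $B_1,B_2$ are connected manifolds, then $H^1(C)$ lies in $H^1(B_1)$ or in $H^1(B_2)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) The space $H^1(C_0)$ is spanned by classes with cube zero, so a special class vanishes on it. Since $e_ie_j=0$ for $i\ne j$, a special class is non-zero on at most one $e_i$. Conversely $g_i$ is carried by an $\R P^3$, so it is special. Its support consists of the exceptional divisor and the strict transforms of the four invariant divisors containing $Z_i$.

(ii) Fix $i=(a,b,c)\in I$. The class $e_i$ annihilates the other $e_j$ and the generator coming from $\R P^1$. It also annihilates the class of every invariant curve disjoint from $\Gamma_a$ in the first copy of $S$. By Lemma~\ref{zero}, all these classes lie in the same summand as $e_i$.

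Let $D$ be one of the two invariant curves which cross $\Gamma_a$. Since $q\ge3$, it is disjoint from some $\Gamma_{a'}$ with $a'\ne a$. The classes of $D$ and $\Gamma_{a'}$ differ, as their intersection numbers with $\Gamma_a$ show. So the class of $D$ lies in the same summand too. The invariant curves other than $\Gamma_a$ span $H^1(S)$. The other two copies of $S$ are treated in the same way.
\end{proof}

Let $\beta$ be a generator of $\KO(S^4)\cong\Z$. We shall use the following facts from \cite{Ad}. The groups $\KO(\R P^3)\cong\Z/4$ and $\KO(\R P^4)\cong\Z/8$ are generated by $t(x)$, where $x$ is the non-zero class of degree one. Consequently the collapse $\R P^4\to S^4$ pulls $\beta$ back to $4t(x)$.

Since $\dim Q=4$, maps $Q\to S^4$ are classified by $H^4(Q;\Z)$. Pulling back $\beta$ gives a homomorphism $H^4(Q;\Z)\to\KO(Q)$, which is rationally injective by the Pontryagin character. Let $\beta_i$ be the image of $b_i$, and put
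\[
u_s=\sum_{i\in I_s}e_i\in H^1(C).
\]

\begin{lemm}\label{divisible}
We have $8t(u_s)=0$, and $4t(u_s)=N\varphi^*\beta$ for some smooth map $\varphi\colon C\to S^4$.
\end{lemm}

\begin{proof}
Collapsing the boundary of the blow-up of $D^4$ gives $\R P^4$. Thus the product neighbourhood of $Z_i$ defines a collapse map $C\to\R P^4$ which pulls $x$ back to $e_i$. Its composite with $\R P^4\to S^4$ is the composite of $\rho\pi$ with the map $Q\to S^4$ representing $b_i$. Therefore
\[
4t(e_i)=\pi^*\rho^*\beta_i\quad\text{and}\quad 8t(e_i)=0\qquad\text{for } i\in I.
\]
The classes $t(e_i)$ have disjoint supports, so their pairwise products vanish and $t(u_s)=\sum_{i\in I_s}t(e_i)$. By Lemma~\ref{lattice}\,(ii), $\sum_{i\in I_s}b_i=Ny+2\sum_{i\in I}c_ib_i$ with $y\in H^4(Q;\Z)$ and $c_i\in\Z$. Regard $y$ as a map $Q\to S^4$, and take a smooth map $\varphi$ homotopic to $y\circ\rho\circ\pi$.
\end{proof}

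\section{Diffeomorphisms}\label{sect:diffeo}

In this section we choose $N$ and prove Theorem~\ref{main}\,(1). Put $F=\R P^7\times\R P^{11}$. For $k\in\Z$, let $\xi_k$ and $\eta_k$ be vector bundles over $S^4$ of ranks $8$ and $12$ with stable classes $k\beta$ and $-k\beta$. Let
\[
W_k=P(\xi_k)\times_{S^4}P(\eta_k).
\]
This is an $F$-bundle with structure group $\Lambda=SO(8)\times SO(12)$. Its clutching class is $ka$, where $a\in\pi_3(\Lambda)$ is that of $W_1$.

\begin{prop}\label{surgery}
There is a positive even integer $N$ such that $\varphi^*W_N$ is diffeomorphic to $B\times F$ for every closed smooth manifold $B$ and every smooth map $\varphi\colon B\to S^4$.
\end{prop}

\begin{proof}
Let $\mathcal M$ be the space of maps $F\to F$ homotopic to the identity. The space $F$ is simple, its rational homotopy lies in degrees $7$ and $11$, and $H^4(F;\Q)=H^8(F;\Q)=0$. So all the groups $H^j(F;\pi_{j+3}(F))$ are finite, and $\pi_3(\mathcal M)$ is finite by obstruction theory. Hence $ka$ is the boundary of some $\alpha\in\pi_4(\mathcal M,\Lambda)$ for some $k>0$.

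Represent $\alpha$ by a map $(D^4,S^3)\to(\mathcal M,\Lambda)$ which is smooth on $S^3$, and put
\[
h\colon D^4\times F\to D^4\times F,\qquad h(p,x)=(p,\alpha(p)x).
\]
This map is a diffeomorphism on the boundary. Ignoring the boundary, it is homotopic to the identity, so it is a simple homotopy equivalence. It therefore defines an element of the smooth structure set $\mathcal S_\partial(D^4\times F)$. This set is a group under stacking, and $\ell[h]$ is the element associated in the same way with $\ell\alpha$. The surgery sequence
\[
L^s_{23}\big(\Z[\ZZ\times\ZZ]\big)\longrightarrow\mathcal S_\partial(D^4\times F)\longrightarrow[(D^4\times F)/\partial,\,G/O]
\]
is an exact sequence of groups \cite[Chapter~10]{Wa}. The group on the left is finite, as are all odd-dimensional $L$-groups of finite groups; see \cite{HT}.

We claim that the normal invariant of $h$ has finite order. Extend $h$ by the identity over a second copy of $D^4\times F$. This gives a homotopy equivalence $W_{\pm k}\to S^4\times F$, the sign depending on the clutching convention. The universal cover of $W_{\pm k}$ is the fibre product of the sphere bundles of $\xi_{\pm k}$ and $\eta_{\pm k}$. It is stably parallelizable, because $\xi_{\pm k}\oplus\eta_{\pm k}$ is stably trivial. So the rational Pontryagin classes of $W_{\pm k}$ vanish, as do those of $S^4\times F$. The map $G/O\to BO$ is a rational equivalence, and the collapse $S^4\times F\to(D^4\times F)/\partial$ is injective on rational cohomology. The claim follows.

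Thus $[h]$ has finite order $\ell$. Put $N=2\ell k$. The vanishing of $2\ell[h]$ implies that the clutching diffeomorphism $\psi$ of $S^3\times F$ defining $W_N$ extends to a diffeomorphism $\Psi$ of $D^4\times F$. It need not preserve the fibres.

Now choose a small disc $D^4\subset S^4$ around a regular value of $\varphi$. Then $\varphi^{-1}(D^4)=Z\times D^4$ for a closed manifold $Z$, with $\varphi$ the projection. The bundle $W_N$ is trivial over this disc and over the complementary disc. Hence $\varphi^*W_N$ is obtained from $B\times F$ by cutting out $Z\times D^4\times F$ and regluing it by $\mathrm{id}_Z\times\psi^{\pm1}$. This gluing map extends to the diffeomorphism $\mathrm{id}_Z\times\Psi^{\pm1}$, so $\varphi^*W_N$ is diffeomorphic to $B\times F$.
\end{proof}

From now on $C$ is constructed with this $N$, and we define
\[
X_s=P\big(4\gamma(u_s)\oplus\R^4\big)\longrightarrow C .
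\]
The bundle $\gamma(u_s)$ is the real locus of the line bundle associated with a sum of exceptional divisors. So $X_s$ is the real locus of the projectivization of a sum of line bundles over a projective toric manifold. It is a projective real toric manifold of dimension $14$.

\begin{proof}[Proof of Theorem~\ref{main}\,(1)]
By Lemma~\ref{divisible}, $4t(u_s)=N\varphi^*\beta$ and $12t(u_s)=-N\varphi^*\beta$. Vector bundles over $C$ of a fixed rank greater than $7$ are determined by their stable classes. Hence
\[
4\gamma(u_s)\oplus\R^4\cong\varphi^*\xi_N\quad\text{and}\quad 12\gamma(u_s)\cong\varphi^*\eta_N .
\]
Tensoring with a line bundle does not change a projective bundle, so $P(12\gamma(u_s))=C\times\R P^{11}$. Therefore
\[
X_s\times\R P^{11}\cong X_s\times_CP(12\gamma(u_s))\cong\varphi^*W_N\cong C\times\R P^7\times\R P^{11}
\]
by Proposition~\ref{surgery}.
\end{proof}

\section{A numerical invariant}\label{sect:inv}

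Let $p\colon Q'\to Q$ be the blow-up of the centres of the cells $i\in I$. Thus $Q'$ is a finite complex of dimension $4$, in which each of these centres is replaced by a copy $P_i$ of $\R P^3$. Let $l_i\in H_1(Q')$ be the class of a line in $P_i$.

\begin{defi}
A class $g\in H_1(M)$ is \emph{admissible} if $g=f_*l_i$ for some map $f\colon Q'\to M$ and some $i\in I$.
\end{defi}

Continuous maps take admissible classes to admissible classes. A non-zero admissible class of a real toric manifold is special.

\begin{prop}\label{invariant}
Let $h\colon M\to M'$ be a homeomorphism of real toric manifolds. If $g\in H_1(M)$ is admissible, then $\wt(h_*g)\equiv\wt(g)\pmod 8$.
\end{prop}

The proof uses two lemmas. The first is the known topological invariance of the spin Pontryagin class.

\begin{lemm}\label{top}
A stable vector bundle over a finite complex of dimension at most $4$ is trivial if its underlying stable topological bundle is trivial.
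\end{lemm}

\begin{proof}
The space $\Top/O$ is $2$-connected, and $\pi_4(BO)\to\pi_4(B\Top)\cong\Z\oplus\ZZ$ is split injective \cite{KS,HW}. By the first fact, $\Top/O$ is also the homotopy fibre of the map from $B\mathrm{Spin}$ to the $3$-connected cover of $B\Top$. By the second, a generator $q_1$ of $H^4(B\mathrm{Spin};\Z)$ extends over this cover. So $q_1$ vanishes on $\Top/O$. The classifying map of our bundle factors through $\Top/O\to B\mathrm{Spin}\to BO$, and maps from a $4$-complex to $B\mathrm{Spin}$ are classified by $q_1$.
\end{proof}

\begin{lemm}\label{eight}
Suppose that $\sum_k\varepsilon_kt(y_k)=0$ in $\KO(Q')$, where $y_k\in H^1(Q')$ and $\varepsilon_k=\pm1$. For $i\in I$, let $n_i$ be the sum of the $\varepsilon_k$ with $\langle y_k,l_i\rangle=1$. Then $n_i$ is divisible by $8$.
\end{lemm}

\begin{proof}
Collapsing the complement of the blown-up cell $i$ gives a map $Q'\to\R P^4$. Let $e'_i$ be the pull-back of $x$. As in Lemma~\ref{divisible}, $4t(e_i')=p^*\beta_i$.

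Every $y\in H^1(Q')$ has the form $p^*\bar y+\sum_i\langle y,l_i\rangle e'_i$. The class $t(e'_i)$ is supported on a blown-up disc inside the cell $i$. On this disc $t(p^*\bar y)$ and the other $t(e'_j)$ vanish. Hence the products of these classes with $t(e'_i)$ are zero, and
\[
t(y)=p^*t(\bar y)+\sum_{i\in\supp' y}t(e_i'),\qquad\text{where }\supp' y=\{i\mid\langle y,l_i\rangle=1\}.
\]
The hypothesis becomes $p^*\zeta+\sum_in_it(e'_i)=0$, where $\zeta\in\KO(Q)$ is a combination of classes $t(\bar y)$ and so has finite order. Restricting to $P_i$ shows that $n_i=4m_i$ with $m_i\in\Z$. Thus
\[
\zeta+\sum_{i\in I}m_i\beta_i\in\ker p^* .
\]

The mapping cone of $p$ is $\bigvee_i\Sigma P_i$, so $\ker p^*$ is generated by the images of the groups $\KO(\Sigma P_i)$. The map $Q\to\Sigma P_i$ is the collapse $Q\to S^4$ representing $b_i$, followed by the map $S^4\to\Sigma\R P^3$ in the cofibre sequence of $\R P^4\to S^4$. The image of $\KO(\Sigma\R P^3)$ in $\KO(S^4)$ is the kernel of $\KO(S^4)\to\KO(\R P^4)$, which is generated by $2\beta$. So $\ker p^*$ is generated by the classes $2\beta_i$ with $i\in I$. By Lemma~\ref{lattice}\,(i), these classes are linearly independent over $\Q$. Since $\zeta$ has finite order, every $m_i$ is even.
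\end{proof}

\begin{proof}[Proof of Proposition~\ref{invariant}]
Write $g=f_*l_i$. A homeomorphism preserves the tangent microbundle, so Lemma~\ref{top} gives $f^*\tau(M)-(hf)^*\tau(M')=0$ in $\KO(Q')$. Expand this by \eqref{tangent} and apply Lemma~\ref{eight}. The integer $n_i$ is $\wt(g)-\wt(h_*g)$.
\end{proof}

\section{Non-unique decomposition}\label{sect:decom}

In this section we finish the proof of Theorem~\ref{main}. Put $I_0=\emptyset$ and $u_0=0$, so that the definition of $X_s$ gives $X_0=C\times\R P^7$.

Let $w\in H^1(X_s)$ be the class of the tautological line bundle. The ring $H^*(C)$ is a subring of $H^*(X_s)$, and $H^1(X_s)=H^1(C)\oplus\ZZ\,w$. We identify $H_1(C)$ with the annihilator of $w$ in $H_1(X_s)$. Let $z$ be the class of a line in a fibre.

The invariant divisors of $X_s$ are the preimages of those of $C$, four divisors of class $w+u_s$, and four of class $w$. Since $g_i$ has weight $5$ in $C$, the weights in $X_s$ are $\wt(z)=8$ and
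\begin{equation}\label{table}
\big(\wt(g_i),\,\wt(g_i+z)\big)=
\begin{cases}(9,9)&\text{if } i\in I_s,\\ (5,13)&\text{if } i\in I\setminus I_s.\end{cases}
\end{equation}

\begin{lemm}\label{classes}
The classes $g_i$ and $g_i+z$ of $X_s$ are admissible for all $i\in I$. Any other admissible class is $0$ or $z$.
\end{lemm}

\begin{proof}
Near the centre of the cell $i$, the map $\sigma\colon Q\to C_0$ is a normal slice to $Z_i$, and it meets $Z_i$ nowhere else. So it lifts to a map $\sigma'\colon Q'\to C$ with $\sigma'_*l_i=g_i$. The pull-back of $4\gamma(u_s)\oplus\R^4$ to $Q'$ has rank $8>\dim Q'$, so it contains a copy of $\gamma(y)$ for every $y\in H^1(Q')$. Such a subbundle defines a lift $f\colon Q'\to X_s$ of $\sigma'$ with $f^*w=y$. Taking $y=0$ and $y=e'_i$ gives $f_*l_i=g_i$ and $f_*l_i=g_i+z$.

An admissible class of $X_s$ projects to an admissible class of $C$. By Lemma~\ref{base}\,(i), the projection is zero or one of the $g_i$.
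\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(2) and (3)]
By Proposition~\ref{invariant}, the number of admissible classes of weight congruent to $1$ modulo $8$ is a homeomorphism invariant of real toric manifolds. For $X_s$ this number is $2|I_s|$, by \eqref{table} and Lemma~\ref{classes}. The numbers $|I_0|,\dots,|I_r|$ are distinct, which proves (2).

A real toric manifold of positive dimension has $H^1\ne0$. So (3) holds for $C$ by Lemma~\ref{base}\,(ii).

Suppose that $s\ge1$ and that $X_s$ is homeomorphic to $B_1\times B_2$, where $B_1$ and $B_2$ are real toric manifolds of positive dimension. We identify the two spaces. By Lemma~\ref{base}\,(ii), we may assume that $H^1(C)\subset H^1(B_1)$. Equality holds, because $H^1(C)$ has codimension one in $H^1(X_s)$ and $H^1(B_2)\neq0$. Both rings are generated in degree one, so $H^*(B_1)=H^*(C)$. Therefore $B_1$ has dimension $7$ and its special classes are linearly independent. By Lemma~\ref{bound}, their weights lie between $2$ and $8$.

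Choose $i\in I_s$. Let $g$ be the image of $g_i\in H_1(X_s)$ under the retraction of $B_1\times B_2$ onto $B_1\times\{\text{a point}\}$. This class is admissible, and it agrees with $g_i$ on $H^1(B_1)=H^1(C)$. So $g$ is $g_i$ or $g_i+z$, and its weight in $X_s$ is $9$ by \eqref{table}. On the other hand, $g$ comes from a non-zero admissible class of $B_1$, which is special. So its weight in $B_1\times B_2$ lies between $2$ and $8$. This contradicts Proposition~\ref{invariant}.
\end{proof}

\section{Cancellation of a circle}\label{sect:circle}

In this section we prove Theorem~\ref{circle}. We write $\bar H_1$ for the first integral homology group modulo torsion. The \emph{orbit class} of a circle action on a connected manifold is the class in $\bar H_1$ of the loop traced by a point.

\begin{lemm}\label{centre}
Let $M$ be a real toric manifold. Suppose that a central element $\zeta$ of $\pi_1(M)$ has class $cs$ in $\bar H_1(M)$, where $c\ge1$ and $s$ is primitive. Then $M$ has a circle action with orbit class $2s$. It can be chosen smooth if $M$ is projective.
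\end{lemm}

\begin{proof}
We use the notation of Section~\ref{sect:weight}. Put $H=H_1(M;\ZZ)\subset(\ZZ)^m$. Then $M=\RZ_K/H$, where $\RZ_K$ is the real moment-angle complex. Let $W$ be the right-angled Coxeter group with generators $s_1,\dots,s_m$, in which two generators commute when they span an edge of $K$. The group $\pi_1(M)$ is the preimage of $H$ under $W\to(\ZZ)^m$; see \cite{DJ,BP,Um}.

Each irreducible factor of $W$ has order two, or is infinite dihedral, or is infinite and non-affine. The projection of $\zeta$ to a factor is central in the image of $\pi_1(M)$, which has finite index. In an infinite non-affine irreducible Coxeter group, subgroups of finite index have trivial centre \cite{Qi}. So $\zeta$ projects trivially to such factors.

Suppose that $\zeta$ projects non-trivially to an infinite dihedral factor $\langle s_j,s_k\rangle$. Then the image of $\pi_1(M)$ in this factor has non-trivial centre, so it consists of powers of $s_js_k$. Every element of $H$ therefore has equal coordinates at $j$ and $k$, that is, $x_j=x_k$. By \eqref{ring}, some homomorphism $\Z^n\to\ZZ$ is non-zero on $v_j$ and $v_k$ and on no other ray. The rays of a maximal cone form a basis, so each facet of $K$ contains $j$ or $k$. It does not contain both, as $s_j$ and $s_k$ do not commute. Each face of codimension one lies in exactly two facets, so $K$ is a suspension with suspension points $j$ and $k$.

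Let $\tau_1,\dots,\tau_d$ be the elements $s_js_k$ of all these dihedral factors. Then
\[
\zeta^2=\tau_1^{2n_1}\cdots\tau_d^{2n_d}\quad\text{with } d\ge1 \text{ and all } n_p\ne0,
\]
and $\RZ_K=(S^1)^d\times\RZ_{K'}$ for a subcomplex $K'$. The group $H$ acts on each circle by $\pm1$. So $(S^1)^d$ acts on $M$, and with suitable orientations the orbit of the $p$-th circle is $\tau_p^2$. The projections to the dihedral factors give classes $\chi_p\in H^1(M;\Z)$ with $\chi_p(\tau_{p'}^2)=2\delta_{pp'}$.

Let $e=\gcd(n_1,\dots,n_d)$. The class $o=\sum_p(n_p/e)[\tau_p^2]$ is the orbit class of a subcircle, and $eo=2cs$. Some integral combination of the $\chi_p$ takes the value $2$ on $o$. Hence $o$ is $s$ or $2s$. In the first case we run the action at double speed.

If $M$ is projective, it is diffeomorphic to the quotient by $H$ of the real moment-angle manifold of its polytope. The equivariant diffeomorphism type of the latter depends only on the combinatorial type of the polytope \cite{Da}. We may thus replace the polytope by a product of a $d$-cube and one of its faces. The splitting above is then smooth.
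\end{proof}

\begin{lemm}\label{shear}
Let a circle act on a closed connected manifold $V$ with orbit class $o$, and let $v\in H^1(V;\Z)$ satisfy $v(o)=0$. Then there is a homeomorphism $\psi_{o,v}$ of $V$ with
\[
\psi_{o,v}^*\omega=\omega+\omega(o)\,v\qquad\text{for all }\omega\in H^1(V;\Z).
\]
It is a diffeomorphism if the action is smooth.
\end{lemm}

\begin{proof}
Represent $v$ by a map $f\colon V\to S^1=\R/\Z$, smooth in the smooth case. Since $v(o)=0$, the function $f(\theta x)-f(x)$ lifts to a real function $\tilde f(\theta,x)$ vanishing at $\theta=0$. The map $\bar f(x)=f(x)+\int\tilde f(\theta,x)\,d\theta$ is invariant and represents $v$. Put $\psi_{o,v}(x)=\bar f(x)\cdot x$. Its inverse is $x\mapsto(-\bar f(x))\cdot x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{circle}]
Identify $V=S^1\times M$ with $S^1\times M'$. Let $\chi,\chi'\in H^1(V;\Z)$ be the classes of the two projections to $S^1$. Let $o,o'$ be the orbit classes of the two rotations, so that $\chi(o)=\chi'(o')=1$.

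It suffices to carry $\chi'$ by maps as in Lemma~\ref{shear} to a class $\omega$ with $\omega(o)=\pm1$. Indeed, $\psi_{o,v}$ with $v=\chi-\omega(o)\omega$ then carries $\omega$ to $\pm\chi$. The composite map lifts to the infinite cyclic covers determined by $\chi$ and $\chi'$, which are $\R\times M$ and $\R\times M'$.

The loop $o'$ is central in $\pi_1(V)=\Z\times\pi_1(M)$. If its component in $\bar H_1(M)$ is zero, then $\chi'(o)=\pm1$ and we are done. Otherwise $o'=ao+cs$, with $c$ and $s$ as in Lemma~\ref{centre}. Choose $\nu\in H^1(M;\Z)$ with $\nu(s)=1$. For a class $\omega$, write $(\lambda,\mu)=(\omega(o),\omega(s))$.

For $\omega=\chi'$ we have $a\lambda+c\mu=1$. If $\lambda$ is even, then $c$ is odd. In that case apply $\psi_{o',v}$ with $v=c\chi-a\nu$. This replaces $\lambda$ by $\lambda+c$ and keeps $\omega(o')=1$. So we may assume that $\lambda$ is odd and prime to $\mu$.

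By Lemma~\ref{centre}, $2s$ is an orbit class. The maps $\psi_{o,\pm\nu}$ and $\psi_{2s,\pm\chi}$ act by
\[
(\lambda,\mu)\mapsto(\lambda,\mu\pm\lambda)\quad\text{and}\quad(\lambda,\mu)\mapsto(\lambda\pm2\mu,\mu).
\]
Using the first, we arrange that $|\mu|<|\lambda|/2$. If $\mu\neq0$, the second then makes $|\lambda|$ strictly smaller, and $\lambda$ stays odd. This process ends with $(\lambda,\mu)=(\pm1,0)$.
\end{proof}

\section{Cancellation of toric manifolds}\label{sect:complex}

In this section cohomology has integer coefficients. The cohomology ring $A$ of a toric manifold is torsion-free and generated in degree two. A \emph{splitting} is a decomposition $A=A_1\otimes A_2$ into graded subrings. It determines a projection of $A^2$ onto $A_1^2$ along $A_2^2$. The next lemma factors the volume polynomial, a method used by Fu, Gong, Ivanov and Li \cite{FGIL} for products with projective spaces.

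\begin{lemm}\label{commute}
The projections determined by any two splittings commute.
\end{lemm}

\begin{proof}
Let $n$ be the complex dimension and $U=A^2\otimes\Q$. Let $\mathrm{vol}(x)$ be the value of $x^n$ on the fundamental class, regarded as a polynomial on $U$. For each irreducible factor $f$ of $\mathrm{vol}$, let $U_f\subset U^*$ be the smallest subspace such that $f$ is a polynomial in its elements.

The spaces $U_f$ span $U^*$. Otherwise the derivative of $\mathrm{vol}$ in some direction $y\neq0$ would vanish, so $yx^{n-1}=0$ for all $x\in U$. Since the powers $x^{n-1}$ span $A^{2n-2}\otimes\Q$, this contradicts Poincar\'e duality.

For a splitting, $\mathrm{vol}$ is the product of a polynomial in the $A_1$-component and a polynomial in the $A_2$-component. Each $f$ divides one of them. So the transpose of the projection acts on each $U_f$ as $0$ or as the identity. Any two such maps commute.
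\end{proof}

Hence $A^2$ is the direct sum of the non-zero simultaneous eigenspaces of all these projections. We call them the \emph{blocks}. Ring isomorphisms take blocks to blocks.

The blocks of $X\times Y$ are those of $X$ together with those of $Y$. Indeed, a splitting for $X$ or for $Y$ gives one for the product. Conversely, by Lemma~\ref{commute}, the projection of any splitting for the product preserves $H^2(X)$ and $H^2(Y)$. The subrings generated by its eigenspaces in $H^2(X)$ then form a splitting of $H^*(X)$, and similarly for $Y$.

The iteration in the following proof is modelled on the involution principle of Garsia and Milne \cite{GM}.

\begin{proof}[Proof of Theorem~\ref{complex}]
Let $f\colon X\times Y\to X'\times Y$ be a homotopy equivalence. Starting with a constant map $y_0\colon X\to Y$, define $g_k\colon X\to X'$ and $y_{k+1}\colon X\to Y$ by
\[
\big(g_k(x),y_{k+1}(x)\big)=f\big(x,y_k(x)\big).
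\]

The map $f^*$ is a bijection from the blocks of $X'$ and $Y$ to the blocks of $X$ and $Y$. Start with a block of $X'$ or $Y$, apply $f^*$, and repeat as long as the result is a block of $Y$. If a block of $X$ is reached within $k+1$ steps, then $(g_k,y_{k+1})^*$ maps the initial block isomorphically onto it. Otherwise it maps the initial block to zero. This follows by induction on $k$. In particular, $y_{k+1}^*=y_k^*$ on $H^2(Y)$ for large $k$.

If the initial block belongs to $X'$, no block can recur, because $f^*$ is injective. So a block of $X$ is reached. Injectivity also shows that different blocks of $X'$ reach different blocks of $X$, and $X$ and $X'$ have the same number of blocks. Thus $g_k^*$ is an isomorphism on $H^2$ for large $k$, and so it is surjective in all degrees. The manifolds $X$ and $X'$ have the same Betti numbers and are simply connected. Hence $g_k$ is a homotopy equivalence.

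If $f$ is a diffeomorphism, then
\[
g_k^*TX'\oplus y_{k+1}^*TY\cong TX\oplus y_k^*TY .
\]
The bundle $TY$ is stably a sum of complex line bundles, so its stable pull-back depends only on the induced map on $H^2$. Therefore $g_k^*TX'$ and $TX$ are stably isomorphic for large $k$.

Closed simply connected smooth $6$-manifolds with torsion-free homology are determined by their cohomology rings together with $w_2$ and $p_1$ \cite{Wa66,Ju}. This proves the last statement when $\dim_\C X=3$. A toric surface is diffeomorphic to $\C P^1\times\C P^1$ or to $\C P^2\# j\overline{\C P^2}$ for some $j\ge0$, and these manifolds have different homotopy types. The only toric curve is $\C P^1$.
\end{proof}

\end{document}
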